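\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{ruledef}{Rule}
\newcommand{\TLB}{\textnormal{\textsc{TwoLossBonus}}}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\title{\textbf{One Tournament Rule Resists Pairwise Manipulation\\ Optimally under All Three Notions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule selects a random winner from the results of a round robin among $n$ teams. If the rule always selects an undefeated team, then some pair of teams can profit from fixing its match. This profit has been measured additively ($2$-SNM-$\alpha$), multiplicatively ($2$-MNM-$\delta$), and relative to the sacrifice of the team that throws the match ($2$-NM$_\lambda$). The known lower bounds are $\alpha=1/3$, $\delta=3/2$, and $\lambda=1$. Pennock, Schvartzman, and Xue conjectured that a monotone rule attains $\lambda=1$. The best previous value was $\lambda=2$, due to Ding, Li, and Wang.

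We prove the conjecture for every $n$. Our rule, $\TLB$, is explicit, Condorcet consistent, and monotone, and it attains all three lower bounds at once. We also show that the result cannot be extended beyond pairs: for $n\ge4$, no Condorcet consistent rule attains $\lambda=1$ against coalitions of three teams.
\end{abstract}

\section{Introduction}

In a round-robin tournament, every two of $n$ teams meet once. A tournament rule reads the results and gives each team a probability of being named the winner. Two basic demands on such a rule are \emph{Condorcet consistency}, under which a team that wins all its matches is named with certainty, and \emph{monotonicity}, under which losing a match never helps the loser. One would also like no pair of teams to benefit from fixing the match between them.

The last demand conflicts with the first \cite{AK10,APT09}, so the question is how small the benefit can be made. The additive notion $2$-SNM-$\alpha$ lets the pair's joint winning probability grow by at most $\alpha$ \cite{SSW17}. The multiplicative notion $2$-MNM-$\delta$ lets it grow by a factor of at most $\delta$ \cite{PSW25}. The notion $2$-NM$_\lambda$ lets it grow by at most $\lambda$ times the probability that one member gives up \cite{PSX24}. The optimal values $\alpha=1/3$ \cite{SSW17} and $\delta=3/2$ \cite{DLW26} are known.

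The third notion has remained open. Pennock, Schvartzman, and Xue \cite{PSX24} proved that $\lambda\ge1$ is necessary, found rules with $\lambda=1$ for $n\le6$ by linear programming, and conjectured that a Condorcet consistent, monotone, $2$-NM$_1$ rule exists for all $n$. The upper bound was brought to $\lambda=11$ in \cite{PSW25} and then to $\lambda=2$ by Ding, Li, and Wang \cite{DLW26}. Two questions remain:
\begin{itemize}
\item Is $\lambda=1$ attainable for every $n$?
\item If so, can the same rule also attain the optimal values of $\alpha$ and $\delta$?
\end{itemize}

\subsection{Contribution}

We answer both questions positively. Table~\ref{tab:summary} compares our rule with the best earlier ones.

\smallskip
\noindent\textbf{Main Result 1 (Theorem~\ref{thm:main}).} For every $n$, the $\TLB$ rule is Condorcet consistent, monotone, $2$-NM$_1$, $2$-MNM-$3/2$, and $2$-SNM-$1/3$. For $n\ge3$, none of the three constants can be improved.
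\smallskip

The last two guarantees need their own proof, since the hierarchy of \cite{DLW26} derives only $\delta=2$ and $\alpha=1/2$ from $\lambda=1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\toprule
\textbf{Rule} & $2$-SNM-$\alpha$ & $2$-MNM-$\delta$ & $2$-NM$_\lambda$\\
\midrule
Randomized Death Match \cite{DW21,DLW26,PSX24} & $1/3$ & $3/2$ & $\Omega(n)$\\
\textsc{BlockBonusedWinStrength} \cite{DLW26} & $2/3^{\dagger}$ & $3^{\dagger}$ & $2$\\
$\TLB$ (Thm.~\ref{thm:main}) & $\mathbf{1/3}$ & $\mathbf{3/2}$ & $\mathbf{1}$\\
\midrule
Lower bound & $1/3$ & $3/2$ & $1$\\
\bottomrule
\end{tabular}
\caption{Pairwise guarantees; smaller is better. A dagger marks a bound that follows from $\lambda=2$ through the hierarchy of \cite{DLW26}.}
\label{tab:summary}
\end{table}

Like the rule of Ding et al.\ \cite{DLW26}, ours distinguishes tournaments by the number of teams with exactly one loss and rewards the teams that beat them. That idea goes back to Mik\v{s}an\'{\i}k et al.\ \cite{MSS24}. We also follow \cite{DLW26} in paying a team for its wins over strong opponents and spreading the remaining probability evenly. Two features are new. First, the geometric scores are replaced by a bonus for wins over teams with exactly two losses, and a small correction makes this cutoff cost nothing. Second, when two or three teams have exactly one loss, all the probability goes to three teams.

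Our second result shows that pairs are the only coalitions against which $\lambda=1$ can be guaranteed.

\smallskip
\noindent\textbf{Main Result 2 (Theorem~\ref{thm:three}).} There is an absolute constant $\lambda_0>1$ such that, for all $n\ge4$ and $k\ge3$, no Condorcet consistent rule is $k$-NM$_{\lambda_0}$.

\subsection{Related Work}

Altman et al.\ \cite{APT09} and Altman and Kleinberg \cite{AK10} began the study of match fixing for deterministic and randomized rules, respectively. Schneider et al.\ \cite{SSW17} introduced the additive relaxation and showed that a random single-elimination bracket is optimal for pairs. Other additively optimal rules appear in \cite{SWZZ20,DW21}, and additive bounds for larger coalitions appear in \cite{SWZZ20,DinW22,MSS24}.

The works closest to ours are \cite{PSX24,PSW25,DLW26}. The first shows that the classical rules need $\lambda=\Omega(n)$. The second obtains $\delta=7/2$ and $\lambda=11$. The third obtains $\delta=3/2$ and $\lambda=2$ with two different rules, and proves that $\lambda=2$ is tight for its rule. Suksompong \cite{Suk21} surveys the wider literature on tournaments.

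\section{Preliminaries}

This section recalls the model and reduces all the pairwise guarantees to a test on a single match.

\begin{definition}[Tournaments and rules]
A tournament $T$ on $N=\{1,\dots,n\}$ specifies a winner for each pair of teams; $i\to_T j$ means that $i$ beats $j$. A rule $r$ assigns to each $T$ a probability distribution $(r_v(T))_{v\in N}$, and we write $r_S(T)=\sum_{v\in S}r_v(T)$. Two tournaments are \emph{$S$-adjacent} if they differ only in matches with both teams in $S$.
\end{definition}

\begin{definition}[Condorcet consistency and monotonicity]
A \emph{Condorcet winner} is a team with no loss. A rule is \emph{Condorcet consistent} if it gives such a team probability one. It is \emph{monotone} if $r_i(T)\ge r_i(T')$ whenever $T,T'$ are $\{i,j\}$-adjacent and $i\to_T j$.
\end{definition}

\begin{definition}[Non-manipulability]
A rule has one of the following properties if the corresponding inequality holds for all $S\subseteq N$ with $|S|\le k$ and all $S$-adjacent $T,T'$:
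\begin{align*}
k\text{-SNM-}\alpha:\quad & r_S(T')\le r_S(T)+\alpha,\\
k\text{-MNM-}\delta:\quad & r_S(T')\le \delta\, r_S(T),\\
k\text{-NM}_\lambda:\quad & r_S(T')\le r_S(T)+\lambda\sum_{v\in S}\max\{r_v(T)-r_v(T'),0\}.
\end{align*}
\end{definition}

Suppose that $r$ is Condorcet consistent and $k$-NM$_\lambda$, and that the set $B$ of teams that beat $v$ has size less than $k$. The coalition $B\cup\{v\}$ can make $v$ a Condorcet winner, so
\begin{equation}\label{eq:create}
r_v(T)+(1+\lambda)\,r_B(T)\ge1.
\end{equation}

\begin{example}[Lower bounds \cite{SSW17,PSW25,PSX24}]\label{ex:lower}
Let three teams form a directed cycle and beat all other teams. Under a Condorcet consistent rule, some two of them hold probability at most $2/3$ and can raise it to $1$. Hence $\alpha\ge1/3$ and $\delta\ge3/2$. Adding \eqref{eq:create} over the three teams gives $2+\lambda\ge3$, so $\lambda\ge1$.
\end{example}

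To work with integers, we describe a rule by the \emph{points} $p_v(T)=63n\,r_v(T)$. A \emph{reversal} is a pair of $\{i,j\}$-adjacent tournaments $T,T'$ with $i\to_T j$ and $j\to_{T'}i$; we say that $i$ \emph{throws} to $j$. The loss of $i$, the gain of $j$, and the pair's totals before and after are
\begin{align*}
L&=p_i(T)-p_i(T'), & X&=p_i(T)+p_j(T),\\
G&=p_j(T')-p_j(T), & X'&=p_i(T')+p_j(T')=X+G-L.
\end{align*}

\begin{definition}[Safe reversal]
A reversal is \emph{safe} if
\begin{equation}\label{eq:safe}
G\le2L,\qquad L\le2G,\qquad 2X'\le3X,\qquad 2X\le3X'.
\end{equation}
\end{definition}

The inverse reversal, in which $j$ throws to $i$ in $T'$, exchanges $L$ with $G$ and $X$ with $X'$. Each reversal therefore needs to be checked in only one direction.

\begin{lemma}\label{lem:safe}
\begin{enumerate}[label=(\roman*)]
\item If all reversals are safe, the rule is monotone, $2$-NM$_1$, $2$-MNM-$3/2$, and $2$-SNM-$1/3$.
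\item A reversal with $2G\le3L$ and $2L\le3G$ is safe.
\item The inequalities \eqref{eq:safe} are preserved if $L$ and $G$ increase by the same amount while $X$ and $X'$ stay fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From $L\le2G\le4L$ we get $L\ge0$, which is monotonicity. The inequality $X'-X=G-L\le L$ gives $2$-NM$_1$, and $2X'\le3X$ gives $2$-MNM-$3/2$. Finally, $X'-X\le X'/3\le 21n$ gives $2$-SNM-$1/3$.

(ii) The hypotheses force $L,G\ge0$, so the first two inequalities hold. Since $X\ge L$, we have $X'-X=G-L\le L/2\le X/2$. The last inequality is symmetric.

Part (iii) is immediate.
\end{proof}

\section{Optimal Pairwise Non-Manipulability}\label{sec:main}

Following \cite{DLW26}, we call a team with exactly one loss an \emph{almost-Condorcet winner}, and the team that beats it its \emph{blocker}. Let $H=H(T)$ be the set of almost-Condorcet winners. Let $D=D(T)$ be the set of teams with exactly two losses, let $m=|D|$, and let $w_v$ be the number of teams in $D$ that $v$ beats.

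When an almost-Condorcet winner throws a match, it moves into $D$, and its opponent must gain an amount comparable to what it loses. The rule therefore pays a bonus for each win over a team in $D$. When a team in $D$ suffers a third loss, these bonuses return to a share common to all teams. To keep this from benefiting the colluding pair, a team in $D$ holds a correction equal to twice the resulting change in the common share.

\begin{ruledef}[$\TLB$]\label{rule:main}
Given $T$, set $r_v(T)=p_v/(63n)$, where the points are assigned as follows.
\begin{enumerate}[label=\arabic*.]
\item If $T$ has a Condorcet winner, it receives all $63n$ points. Otherwise, use the step below that matches $|H|$.

\item If $H=\varnothing$, every team $v$ receives
\[
p_v=63-12m+24\cdot\ind{v\in D}+6(n-2)w_v.
\]

\item If $H=\{h\}$, let $z$ be the blocker of $h$, and put
\[
u=|D\setminus\{z\}|,\qquad \zeta=\ind{z\in D},\qquad \beta=w_z.
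\]
Give each $v\in D$ a weight $e_v$, equal to $6$ if $v=z$, to $0$ if $z\to_T v$, and to $7$ if $v\to_T z$. Put $e_v=0$ for $v\notin D$, and let
\[
\varphi=21-\sum_{v\in D}e_v=21-7(u-\beta)-6\zeta.
\]
The points are
\begin{align*}
p_h&=9n+68+(4n-15)u-6\zeta,\\
p_z&=\varphi+2e_z+33n-47-(4n-15)\beta,\\
p_v&=\varphi+2e_v+3(n-2)w_v\qquad\text{for }v\notin\{h,z\}.
\end{align*}

\item If $H=\{a,b\}$ with $a\to_T b$, let $z$ be the blocker of $a$ and put $\zeta=\ind{z\in D}$. Put $\kappa=1$ if some team loses to $a$ and $b$ and to no one else, and $\kappa=0$ otherwise. Then
\[
p_z=21n,\qquad p_a=42n-q,\qquad p_b=q,\qquad\text{where}\quad
q=\begin{cases}
4n+20,&\kappa=0,\ \zeta=0,\\
6n+14,&\kappa=0,\ \zeta=1,\\
9n,&\kappa=1.
\end{cases}
\]
All other teams receive $0$.

\item If $|H|=3$, each member of $H$ receives $21n$ and all other teams receive $0$.
\end{enumerate}
\end{ruledef}

The rule does not depend on the names of the teams and can be computed in $O(n^2)$ time.

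\begin{theorem}\label{thm:main}
For every $n$, the $\TLB$ rule is Condorcet consistent, monotone, $2$-NM$_1$, $2$-MNM-$3/2$, and $2$-SNM-$1/3$. For $n\ge3$, each of the three constants is optimal among Condorcet consistent rules.
\end{theorem}

\noindent\emph{Proof overview.}
We show that every reversal is safe. Lemma~\ref{lem:condorcet} treats reversals that involve a Condorcet winner. In all other reversals, only $i$ can leave $H$ and only $j$ can enter it, so $|H|$ changes by at most one. Up to taking inverses, Table~\ref{tab:cases} lists the possibilities.

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
$|H(T)|\to|H(T')|$ & Change in $H$ & Proof\\
\midrule
$0\to0$, \ $1\to1$ & none & Lemma~\ref{lem:same}\\
$1\to1$ & $j$ replaces $i$ & Lemma~\ref{lem:exchange}\\
$1\to0$ & $i$ leaves & Lemma~\ref{lem:10}\\
$2\to1$ & $i$ leaves & Lemma~\ref{lem:21}\\
$2\to2$, \ $2\to3$, \ $3\to3$ & any & Lemma~\ref{lem:top}\\
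\bottomrule
\end{tabular}
\caption{The reversals in which neither tournament has a Condorcet winner.}
\label{tab:cases}
\end{table}

We first record the structure of $H$ and $D$ and check that the rule is well-defined. Both proofs are in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:structure}
Suppose that $T$ has no Condorcet winner, and use the notation of Rule~\ref{rule:main}.
\begin{enumerate}[label=(\roman*)]
\item We have $m\le5$ and $|H|\le3$. If $|H|=3$, its members form a directed cycle and beat every other team. If $|H|\le1$, then $n\ge5$.
\item If $|H|=1$, then $h$ beats exactly $u$ teams of $D$. Moreover, $m=u+\zeta\le3$, $\beta\le\min\{1,u\}$, and $u+w_v\le3$ for every $v\notin D\cup\{h,z\}$.
\item If $|H|=2$, then $n\ge4$, $b\to_T z$, and every team outside $\{a,b,z\}$ loses to both $a$ and $b$. If $\kappa=1$, there is exactly one team $c$ that loses only to $a$ and $b$, and $c\to_T z$. The set $D$ consists of $c$ (if $\kappa=1$) and $z$ (if $\zeta=1$).
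\end{enumerate}
\end{lemma}

When $|H|=2$ and $\zeta=1$, we write $y$ for the team other than $b$ that beats $z$. If $\kappa=\zeta=1$, then $y=c$.

\begin{lemma}\label{lem:welldefined}
On every tournament, the points in Rule~\ref{rule:main} are nonnegative and sum to $63n$.
\end{lemma}

We now go through the reversals, starting with those that create or remove a Condorcet winner.

\begin{lemma}\label{lem:condorcet}
If $T$ or $T'$ has a Condorcet winner, the reversal is safe.
\end{lemma}

\begin{proof}
Suppose that both have one. Either it is the same team outside $\{i,j\}$, and $L=G=0$, or it changes from $i$ to $j$, and $L=G=63n$. Lemma~\ref{lem:safe}(ii) applies in both cases.

Otherwise, we may assume that only $T'$ has a Condorcet winner. This team is $j$, so $j\in H(T)$ and $i$ is its blocker. We claim that
\begin{equation}\label{eq:blocker}
p_i(T)\ge21n\qquad\text{and}\qquad p_i(T)+p_j(T)\ge42n.
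\end{equation}
This is clear in Step~5. In Step~4, the pair $(i,j)$ is $(z,a)$ or $(a,b)$, and \eqref{eq:blocker} follows from $q\le21n$. In Step~3, we have $n\ge5$, $\varphi\ge0$, $\beta\le1$, and $0\le u-\beta\le3$. Hence
\[
p_z\ge29n-32\ge21n,\qquad p_h+p_z=42n+42+(4n-22)(u-\beta)\ge42n.
\]
This proves the claim.

Now $L=p_i(T)$ and $G=63n-p_j(T)$, so \eqref{eq:blocker} gives $L\le G\le21n+L\le2L$. It also gives $42n\le X\le X'=63n$. All of \eqref{eq:safe} follows.
\end{proof}

In Lemmas~\ref{lem:same}--\ref{lem:top}, neither $T$ nor $T'$ has a Condorcet winner. In particular, $j\notin H(T)$ and $i\notin H(T')$. The next lemma shows the purpose of the correction terms $24\cdot\ind{v\in D}$ and $2e_v$.

\begin{lemma}\label{lem:same}
If $H(T)=H(T')$ and this set has at most one element, then $L=G\ge0$, and the reversal is safe.
\end{lemma}

\begin{proof}
Neither $i$ nor $j$ belongs to $H$, so $j$ has at least three losses in $T$ and $i$ has at least three losses in $T'$. Their match thus counts toward neither $w_i$ nor $w_j$ in either tournament, and these two numbers do not change.

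If $H=\varnothing$, let $\sigma=\ind{i\in D(T)}$ and $\tau=\ind{j\in D(T')}$. Then $m$ changes by $\tau-\sigma$, and
\[
L=12(\tau-\sigma)+24\sigma=12(\sigma+\tau),\qquad G=12(\sigma-\tau)+24\tau=12(\sigma+\tau).
\]

If $H=\{h\}$, the blocker $z$ and the weights of the teams outside $\{i,j\}$ do not change. If $z\in\{i,j\}$, then $\beta=w_z$ does not change either. So only the term $\varphi+2e_v$ can change in the points of $v\in\{i,j\}$. Let $\sigma=e_i(T)$ and $\tau=e_j(T')$, and note that $e_i(T')=e_j(T)=0$. Then $\varphi$ changes by $\sigma-\tau$, and $L=G=\sigma+\tau$.

In both cases, Lemma~\ref{lem:safe}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:exchange}
If $H(T)=\{i\}$ and $H(T')=\{j\}$, the reversal is safe.
\end{lemma}

\begin{proof}
Let $u,\zeta$ refer to $T$, and let primed symbols refer to $T'$. Since $j\in D(T)\setminus\{z\}$, we have $1\le u\le3$. In $T'$, team $i$ has two losses, is not the blocker of $j$, and beats exactly $u-1$ teams of $D(T')$. Therefore
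\[
p_i(T')=\theta+3(n-2)(u-1),\qquad\text{where }\theta=\varphi'+2e_i'.
\]
The number $\theta$ equals $21+e_i'$ minus at most two other weights, so $7\le\theta\le28$. Subtracting from $p_i(T)$ gives $L=12n+62+(n-9)u-6\zeta-\theta$, and hence
\[
12n+28+(n-9)u\ \le\ L\ \le\ 12n+55+(n-9)u.
\]
The inverse reversal is of the same kind, so $G$ obeys the same bounds with some $u'\in\{1,2,3\}$ in place of $u$. Using $-3\le3u-2u'\le7$ and $n\ge5$, we obtain
\[
3L-2G\ge12n-26+(n-9)(3u-2u')\ge\min\{9n+1,\ 19n-89\}>0.
\]
By symmetry $3G-2L>0$, and Lemma~\ref{lem:safe}(ii) applies.
\end{proof}

The next two lemmas cover the reversals in which $i$ leaves $H$ and the rule passes from Step~3 to Step~2, or from Step~4 to Step~3. Their proofs are direct calculations, given in Appendices~\ref{app:10} and~\ref{app:21}.

\begin{lemma}\label{lem:10}
If $|H(T)|=1$ and $|H(T')|=0$, the reversal is safe.
\end{lemma}

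\begin{lemma}\label{lem:21}
If $|H(T)|=2$ and $|H(T')|=1$, the reversal is safe.
\end{lemma}

It remains to treat the reversals in which both tournaments give all their points to three teams.

\begin{lemma}\label{lem:top}
If $|H(T)|\ge2$ and $|H(T')|\ge2$, the reversal is safe.
\end{lemma}

\begin{proof}
We may assume that $|H(T)|\le|H(T')|$. If $|H(T)|=3$, then $j$ loses to all three members of $H(T)$ and cannot enter $H$. So $i$ does not leave $H$, and both teams have no points before or after.

Let $H(T)=\{a,b\}$. If $i\in H(T)$, then $j$ must enter $H$, so $j\in D(T)\subseteq\{c,z\}$. Since $z\to_T a$, the following five cases are exhaustive.

\smallskip
\noindent\emph{Case 1: $i\notin H(T)$ and $j\notin D(T)$.} The teams $a,b,z$ keep their roles. Each of $i,j$ either is $z$ and keeps $21n$ points, or keeps $0$ points. Thus $L=G=0$.

\smallskip
\noindent\emph{Case 2: $i\notin H(T)$ and $j\in D(T)$.} Only $a$ and $b$ beat $c$, so $j=z$ and $i=y$. Then $H(T')=\{a,b,z\}$, and again $L=G=0$.

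\smallskip
\noindent\emph{Case 3: $i=b$ and $j=c$.} In $T'$, the teams $b$ and $c$ have exchanged roles, and $\kappa=1$ in both tournaments. Thus $L=G=9n$.

\smallskip
\noindent\emph{Case 4: $i=a$ and $j=c$.} Now $H(T')=\{b,c\}$ with $b\to_{T'}c$. The blocker of $b$ is $a$, which has two losses. Hence $L=33n-21n=12n$ and $G\in\{6n+14,\,9n\}$, while $X=33n$ and $X'=21n+G$. These values satisfy \eqref{eq:safe} for $n\ge4$.

\smallskip
\noindent\emph{Case 5: $i=b$ and $j=z\in D(T)$.} Now $H(T')=\{z,a\}$ with $z\to_{T'}a$, and $b$ loses only to these two teams. The inverse reversal therefore falls under Case~4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:welldefined} shows that Rule~\ref{rule:main} is a tournament rule, and Step~1 makes it Condorcet consistent. By Lemmas~\ref{lem:condorcet}--\ref{lem:top} and Table~\ref{tab:cases}, every reversal is safe. Lemma~\ref{lem:safe}(i) now gives monotonicity and the three guarantees. Their optimality is Example~\ref{ex:lower}.
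\end{proof}

\section{An Impossibility for Coalitions of Three}\label{sec:three}

We now show that Theorem~\ref{thm:main} has no analogue with $\lambda=1$ for larger coalitions, even without monotonicity.

\begin{theorem}\label{thm:three}
There is an absolute constant $\lambda_0>1$ such that, for all $n\ge4$ and $k\ge3$, no Condorcet consistent rule on $n$ teams is $k$-NM$_{\lambda_0}$.
\end{theorem}

\begin{proof}
It suffices to take $k=3$. Suppose first that $r$ is Condorcet consistent and $3$-NM$_1$. Fix four teams that beat all the others, and fix the results among the others. For an ordering $(z,a,b,c)$ of the four teams, let $T(z,a,b,c)$ be the tournament with
\[
z\to a,\quad a\to b,\quad b\to z,\quad a\to c,\quad b\to c,\quad c\to z.
\]
Write $T=T(z,a,b,c)$, and let $T^\circ$ be obtained from $T$ by reversing $c\to z$.

In $T^\circ$, the teams $z,a,b$ form a cycle and beat everyone else. Their three inequalities \eqref{eq:create} add up to $r_{\{z,a,b\}}(T^\circ)\ge1$, so all three are equalities. Solving them gives $r_z(T^\circ)=1/3$ and $r_c(T^\circ)=0$. If $r_z(T)>1/3$, the pair $\{z,c\}$ would gain by moving from $T^\circ$ to $T$ with no sacrifice. Hence $r_z(T)\le1/3$.

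In $T$, apply \eqref{eq:create} to $a$ and to $z$:
\[
r_a+2r_z\ge1,\qquad r_z+2(r_b+r_c)\ge1.
\]
Twice the first inequality plus the second gives $2(r_z+r_a+r_b+r_c)+3r_z\ge3$. As $r_z\le1/3$, equality holds throughout, so $r_z=r_a=r_b+r_c=1/3$. Team $z$ thus sacrifices nothing in the move from $T^\circ$ to $T$, which forces $r_c(T)=0$. For every ordering, then, the four teams have probabilities $(1/3,1/3,1/3,0)$ in $T(z,a,b,c)$.

Reversing $a\to c$ turns $T(z,a,b,c)$ into $T(a,b,c,z)$. Team $a$ keeps probability $1/3$, while team $c$ rises from $0$ to $1/3$. This contradicts $3$-NM$_1$.

The argument involves only the probabilities of the four teams in the $2^6$ tournaments obtained by orienting their six matches. It uses only that these $256$ numbers are nonnegative, sum to at most one in each tournament, and satisfy Condorcet consistency and the $3$-NM$_1$ inequalities within the four teams. If no $\lambda_0$ existed, there would be Condorcet consistent $3$-NM$_{\lambda_t}$ rules, each on at least four teams, with $\lambda_t\to1$. Along a subsequence their $256$ numbers would converge, and the limit would satisfy all these conditions. We have just shown this to be impossible.
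\end{proof}

\section{Conclusion}

The $\TLB$ rule proves the conjecture of Pennock, Schvartzman, and Xue. It also shows that the three notions of pairwise non-manipulability involve no trade-off, since one monotone rule is optimal for all of them. Against three or more colluding teams, the optimal $\lambda$ is bounded away from $1$.

Two questions remain open. The first is to determine the optimal $\lambda$ for $k\ge3$. The second concerns stronger fairness. Our rule can select a team outside the top cycle, the smallest nonempty set of teams that beat all the rest. We do not know whether $\lambda=1$ is attainable when this is forbidden.

\begin{thebibliography}{99}

\bibitem{AK10} A.~Altman and R.~Kleinberg. Nonmanipulable randomized tournament selections. In \emph{AAAI}, 2010.

\bibitem{APT09} A.~Altman, A.~D. Procaccia, and M.~Tennenholtz. Nonmanipulable selections from a tournament. In \emph{IJCAI}, 2009.

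\bibitem{DinW22} A.~Dinev and S.~M. Weinberg. Tight bounds on 3-team manipulations in randomized death match. In \emph{WINE}, 2022.

\bibitem{DLW26} Ke Ding, B.~Li, and F.~Wang. How well can strategyproof tournament rules resist pairwise manipulation? arXiv:2609.07062, 2026.

\bibitem{DW21} Kimberly Ding and S.~M. Weinberg. Approximately strategyproof tournament rules in the probabilistic setting. In \emph{ITCS}, 2021. arXiv:2101.03455.

\bibitem{MSS24} D.~Mik\v{s}an\'{\i}k, A.~Schvartzman, and J.~Soukup. On approximately strategy-proof tournament rules for collusions of size at least three. In \emph{ADT}, 2024. arXiv:2407.17569.

\bibitem{PSW25} D.~Pennock, D.~Schoepflin, and K.~Wang. Strategyproof tournament rules for teams with a constant degree of selfishness. In \emph{WINE}, 2025.

\bibitem{PSX24} D.~Pennock, A.~Schvartzman, and E.~Xue. Toward fair and strategyproof tournament rules for tournaments with partially transferable utilities. In \emph{ADT}, 2024. arXiv:2408.10346.

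\bibitem{SSW17} J.~Schneider, A.~Schvartzman, and S.~M. Weinberg. Condorcet-consistent and approximately strategyproof tournament rules. In \emph{ITCS}, 2017. arXiv:1605.09733.

\bibitem{SWZZ20} A.~Schvartzman, S.~M. Weinberg, E.~Zlatin, and A.~Zuo. Approximately strategyproof tournament rules: On large manipulating sets and cover-consistence. In \emph{ITCS}, 2020. arXiv:1906.03324.

\bibitem{Suk21} W.~Suksompong. Tournaments in computational social choice: Recent developments. In \emph{IJCAI}, 2021.

\end{thebibliography}

\appendix

\section{Missing Proofs for Section~\ref{sec:main}}

\subsection{Structure and Well-Definedness}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We use two facts. Any $s$ teams suffer $\binom s2$ losses among themselves. Also, two teams cannot lose to exactly the same set of teams, because one of them beats the other.

(i) The first fact gives $\binom m2\le2m$ and $\binom{|H|}2\le|H|$, so $m\le5$ and $|H|\le3$. If $|H|=3$, all three losses of its members occur inside $H$, which gives the stated structure. If $|H|\le1$, counting all losses gives $\binom n2\ge2n-1$, so $n\ge5$.

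(ii) Team $h$ beats everyone except $z$, so it beats exactly the $u$ teams of $D\setminus\{z\}$. A team in $D$ that loses to $z$ loses exactly to $h$ and $z$, so $\beta\le\min\{1,u\}$. The members of $D\cup\{h\}$ have $2m+1$ losses in total. Hence $\binom{m+1}2\le2m+1$, which gives $m\le3$.

Now let $v\notin D\cup\{h,z\}$. Team $v$ inflicts $w_v$ of those losses from outside the set, and if $\zeta=0$, then $z$ inflicts at least one more. Thus $\binom{m+1}2+(1-\zeta)+w_v\le2m+1$. Since $u=m-\zeta$, this rearranges to $u+w_v\le m(5-m)/2\le3$.

(iii) Team $a$ beats everyone except $z$, and $b$ beats everyone except $a$. As $z\notin H$, it has at least two losses, and $a$ causes none of them. So $n\ge4$. A team in $D\setminus\{z\}$ loses exactly to $a$ and $b$. It is therefore unique, and it beats $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:welldefined}]
Steps~1 and~5 are clear. Step~4 follows from $0\le q\le21n$. In Step~2, the points are nonnegative because $m\le5$. Since $\sum_v w_v=2m$, their sum is
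\[
63n-12mn+24m+12(n-2)m=63n.
\]

In Step~3, we have $\varphi\ge0$ because $m\le3$ and each weight is at most $7$. As $n\ge5$ and $\beta\le1$, all points are nonnegative. To add them up, note that
\[
\sum_{v\ne h}(\varphi+2e_v)=(n-1)\varphi+2(21-\varphi)=(n-3)\varphi+42.
\]
The teams of $D$ have $2(u+\zeta)$ losses, of which $u$ are to $h$ and $\beta$ are to $z$. Hence $\sum_{v\notin\{h,z\}}w_v=u+2\zeta-\beta$, and the total number of points is
\begin{align*}
&(n-3)(21-7u+7\beta-6\zeta)+42+3(n-2)(u+2\zeta-\beta)\\
&\qquad+33n-47-(4n-15)\beta+9n+68+(4n-15)u-6\zeta.
\end{align*}
The coefficients of $u$, $\beta$, and $\zeta$ all vanish, and the remaining terms sum to $63n$.
\end{proof}

\subsection{From One Almost-Condorcet Winner to None}\label{app:10}

\begin{proof}[Proof of Lemma~\ref{lem:10}]
Here $n\ge5$, $i=h$, and $j\notin D(T)\cup\{h,z\}$. Let $u,\zeta,\beta$ and $w=w_j$ refer to $T$, and let $\tau=\ind{j\in D(T')}$. The set $D(T')$ consists of $D(T)$, the team $i$, and the team $j$ if $\tau=1$. In $T'$, team $i$ beats $u$ of its members and team $j$ beats $w+1$. Steps~3 and~2 give
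\begin{align*}
p_i(T)&=9n+68+(4n-15)u-6\zeta,\\
p_j(T)&=21-7u+7\beta-6\zeta+(3n-6)w,\\
p_i(T')&=75+(6n-24)u-12\zeta-12\tau,\\
p_j(T')&=6n+39-12u-12\zeta+(6n-12)w+12\tau.
\end{align*}
The terms in $\tau$ add $12\tau$ to both $L$ and $G$ and do not affect $X$ or $X'$. By Lemma~\ref{lem:safe}(iii), it suffices to verify \eqref{eq:safe} with these terms dropped. We then have
\begin{align*}
L&=9n-7-(2n-9)u+6\zeta,\\
G&=6n+18-5u-7\beta-6\zeta+(3n-6)w,\\
X&=9n+89+(4n-22)u+7\beta-12\zeta+(3n-6)w,\\
X'&=6n+114+(6n-36)u-24\zeta+(6n-12)w.
\end{align*}
Lemma~\ref{lem:structure}(ii) gives $\beta\le1$, $u+\zeta\le3$, and $w\le3-u$. Together with $n\ge5$ and $\zeta\le1$, these bounds yield
\begin{align*}
2L-G&=12n-32-(4n-23)u-(3n-6)w+7\beta+18\zeta\\
&\ge3n-14+(17-n)u\ \ge\ \min\{3n-14,\ 37\}>0,\\[2pt]
2G-L&=3n+43+(2n-19)u-14\beta-18\zeta+(6n-12)w\\
&\ge44-9(u+\zeta)-9\zeta\ \ge\ 8,\\[2pt]
3X-2X'&=15n+39+6u+21\beta+12\zeta-(3n-6)w\ \ge\ 6n+57,\\[2pt]
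3X'-2X&=164+(10n-64)u-14\beta-48\zeta+(12n-24)w\ \ge\ 60.\qedhere
\end{align*}
\end{proof}

\subsection{From Two Almost-Condorcet Winners to One}\label{app:21}

\begin{proof}[Proof of Lemma~\ref{lem:21}]
Since $|H(T')|=1$, we have $n\ge5$. Let $a,b,c,y,z,\kappa,\zeta$ refer to $T$. Then $i\in\{a,b\}$, and $j$ has at least three losses in $T$. Let $\tau=\ind{j\in D(T')}$. Let $\eta=1$ if $\zeta=1$ and $j=y$, and $\eta=0$ otherwise. Because $j\ne c$, the value $\eta=1$ requires $\kappa=0$.

The set $D(T')$ consists of $i$, together with $c$ if $\kappa=1$, $z$ if $\zeta=1$, and $j$ if $\tau=1$. Below, a weight is listed for each of these teams and applies when the team is in $D(T')$. We write $\varphi'$ for the value of $\varphi$ in $T'$.

\smallskip
\noindent\emph{Case 1: $i=a$.} Here $j\ne z$ and $p_j(T)=0$. We have $H(T')=\{b\}$, with blocker $a$. The weights of $a,c,z,j$ are $6,0,7,7$, so $\varphi'=15-7\zeta-7\tau$. Team $a$ beats $\kappa$ teams of $D(T')$, and $j$ beats $1+\eta$. Thus
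\[
p_i(T')=\varphi'+33n-35-(4n-15)\kappa,\qquad p_j(T')=\varphi'+14\tau+3(n-2)(1+\eta).
\]

\noindent\emph{Case 2: $i=b$ and $j\ne z$.} Again $p_j(T)=0$. We have $H(T')=\{a\}$, with blocker $z$. The weights of $b,c,z,j$ are $7,7,6,e$ for some $e\in\{0,7\}$, so $\varphi'=14-7\kappa-6\zeta-e\tau$. Team $b$ beats $\kappa+\zeta$ teams of $D(T')$, and $j$ beats $1+\eta$. Thus
\[
p_i(T')=\varphi'+14+3(n-2)(\kappa+\zeta),\qquad p_j(T')=\varphi'+2e\tau+3(n-2)(1+\eta).
\]

\noindent\emph{Case 3: $i=b$ and $j=z$.} Here $\zeta=0$ and $p_j(T)=21n$. We have $H(T')=\{a\}$, with blocker $z$. The weights of $b,c,z$ are $0,7,6$, so $\varphi'=21-7\kappa-6\tau$. Team $b$ beats $\kappa$ teams of $D(T')$, and $z$ beats exactly one, namely $b$. Thus
\[
p_i(T')=\varphi'+3(n-2)\kappa,\qquad p_j(T')=\varphi'+12\tau+29n-32.
\]

In each case, the terms in $\tau$ lower $p_i(T')$ and raise $p_j(T')$ by the same nonnegative amount. By Lemma~\ref{lem:safe}(iii), we may drop them. Substituting the values of $p_i(T)$ from Step~4 gives Table~\ref{tab:21}.

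\begin{table}[ht]
\centering
\small
\begin{tabular}{ccccccc}
\toprule
Case & $(\kappa,\zeta,\eta)$ & $L$ & $G$ & $X$ & $X'$ & $(L,G;X,X')$ at $n=5$\\
\midrule
1 & $(0,0,0)$ & $5n$ & $3n+9$ & $38n-20$ & $36n-11$ & $(25,24;170,169)$\\
1 & $(0,1,0)$ & $3n+13$ & $3n+2$ & $36n-14$ & $36n-25$ & $(28,17;166,155)$\\
1 & $(0,1,1)$ & $3n+13$ & $6n-4$ & $36n-14$ & $39n-31$ & $(28,26;166,164)$\\
1 & $(1,0,0)$ & $4n+5$ & $3n+9$ & $33n$ & $32n+4$ & $(25,24;165,164)$\\
1 & $(1,1,0)$ & $4n+12$ & $3n+2$ & $33n$ & $32n-10$ & $(32,17;165,150)$\\
\midrule
2 & $(0,0,0)$ & $4n-8$ & $3n+8$ & $4n+20$ & $3n+36$ & $(12,23;40,51)$\\
2 & $(0,1,0)$ & $3n-2$ & $3n+2$ & $6n+14$ & $6n+18$ & $(13,17;44,48)$\\
2 & $(0,1,1)$ & $3n-2$ & $6n-4$ & $6n+14$ & $9n+12$ & $(13,26;44,57)$\\
2 & $(1,0,0)$ & $6n-15$ & $3n+1$ & $9n$ & $6n+16$ & $(15,16;45,46)$\\
2 & $(1,1,0)$ & $3n-3$ & $3n-5$ & $9n$ & $9n-2$ & $(12,10;45,43)$\\
\midrule
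3 & $(0,0,0)$ & $4n-1$ & $8n-11$ & $25n+20$ & $29n+10$ & $(19,29;145,155)$\\
3 & $(1,0,0)$ & $6n-8$ & $8n-18$ & $30n$ & $32n-10$ & $(22,22;150,150)$\\
\bottomrule
\end{tabular}
\caption{All reversals with $|H(T)|=2$ and $|H(T')|=1$, with the terms in $\tau$ dropped.}
\label{tab:21}
\end{table}

Every entry is affine in $n$. An inequality of \eqref{eq:safe} therefore holds for all $n\ge5$ once it holds at $n=5$ and for the coefficients of $n$. In each row, and in both of these checks, $L$ and $G$ are within a factor of $2$ of each other, and $X$ and $X'$ are within a factor of $3/2$. Hence every such reversal is safe.
\end{proof}

\end{document}
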